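\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Zero energy beyond cones]{Zero energy asymptotics of the resolvent beyond cones for slowly decaying attractive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
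Fournais and Skibsted proved a limiting absorption principle at zero energy, in cones, for attractive potentials of size $|x|^{-\mu}$, $0<\mu<2$. We extend it, together with the complete asymptotic expansion of the resolvent, to a full upper half-neighbourhood of zero, with an explicit error term. In particular the limit exists whenever $\Im z/(\Re z)_-^{1/2+1/\mu}\to\infty$, and this condition is sharp for every radial potential in the class. We also reach the endpoint H\"older exponent, and we prove that this exponent and the weights are optimal for every potential in the class and in every dimension. No regularity in the angular variables is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

We study the resolvent $R(z)=(H-z)^{-1}$ of $H=-\Delta+V$ on $L^2(\R^d)$, $d\ge1$, as $z$ tends to zero through the upper half-plane in an arbitrary way. The potential is attractive and of size $|x|^{-\mu}$ at infinity, with $0<\mu<2$. The analysis of this threshold goes back to Yafaev \cite{Ya} and Nakamura \cite{Na}. Under a virial condition, and without radial symmetry, Fournais and Skibsted \cite{FS} showed that $R(z)$ is H\"older continuous between weighted spaces, and has an asymptotic power series, in each cone
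\[
\Gamma_\theta=\{z:\ 0<|z|\le1,\ 0<\arg z<\theta\},\qquad\theta<\pi .
\]
Skibsted \cite{Sk1} sharpened their uniform bound to a Besov space bound, and the corresponding scattering theory was developed in \cite{DS,Sk2}. See also \cite{Ri} for an approach by weakly conjugate operators. Sussman \cite{Su} obtained joint expansions in space and energy for Coulomb-like potentials at nonnegative energies. Recently Ito and Tagawa \cite{IT} proved Besov space bounds and H\"older continuity in cones for potentials whose leading part is radial and only $C^2$.

These results keep $z$ away from the negative axis, where eigenvalues accumulate at zero. Apart from the formulas of quantum defect theory for Coulomb tails \cite{Se}, we know of no earlier treatment of the remaining region. Our aim is to cover it. We write throughout
\[
z=\lambda+i\eta,\qquad\lambda_\pm=\max\{\pm\lambda,0\},\qquad\nu=\frac12+\frac1\mu>1,
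\]
and we shall prove that in suitable weighted spaces
\begin{equation}\label{eq:result}
R(z)=\sum_{0\le j<\gamma}z^jR_j^++O(|z|^\gamma)+O\Big(\frac{\lambda_-^\nu}{\eta}\,e^{-c\eta/\lambda_-^\nu}\Big).
\end{equation}
Since $\nu>1$, the limit at zero exists along curves that are tangent to the negative axis.

The following heuristic explains the last term. A classical particle of small energy $\lambda<0$ turns around at distance about $|\lambda|^{-1/\mu}$, and its speed at that scale is about $|\lambda|^{1/2}$. It therefore returns after a time of order $|\lambda|^{-\nu}$. Until then it behaves like a scattering state. Each return is damped by a factor $\exp(-c\eta|\lambda|^{-\nu})$, and the last term in \eqref{eq:result} bounds the sum over all returns.

We turn to precise statements. Let $r=|x|$, $\jx=(1+r^2)^{1/2}$ and $k=\jx^{1+\mu/2}$. The following conditions are in force in the whole paper.

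\begin{assump}\label{ass}
$V=V_1+V_2$ is a sum of real Borel functions, and there are $\mu\in(0,2)$, $\beta>0$ and $r_0\ge1$ such that:
\begin{enumerate}[\quad\normalfont(1)]
\item $V_1$ is smooth along each open ray from the origin, and $|(x\cdot\nabla)^jV_1|\le C_j\jx^{-\mu}$ for all $j\ge0$.
\item $W:=-2V_1-x\cdot\nabla V_1\ge c\jx^{-\mu}$ for some $c>0$.
\item $V_2(-\Delta+i)^{-1}$ is compact.
\item $|V_2|\le Ck^{-1-\beta}$ for $r\ge r_0$.
\item $H$ has no compactly supported eigenfunction with eigenvalue in $[0,1]$.
\end{enumerate}
\end{assump}

Conditions (1)--(4) follow from the hypotheses of \cite[Theorem 1.1]{FS}, with $\beta=\delta/(1+\mu/2)$ in the notation used there. Condition (5) is necessary for the conclusion of that theorem. It holds by unique continuation if $V_2$ is bounded, or if $d\ge3$ and $V_2\in L^{d/2}_{\rm loc}$, see \cite{JK}. An example not covered by \cite{FS} is $V=-a(x/r)\jx^{-\mu}$ with an arbitrary Borel function $a$ satisfying $1\le a\le2$.

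For $0\le E\le2$ let
\[
f_E=(E+\jx^{-\mu})^{1/2},\qquad k_E=\jx/f_E,
\]
so that $k_E\le k_0=k$. We regard radial functions also as functions of $r$. Let $F_0$ be the indicator of $\{r\le1\}$ and $F_j$ that of $\{2^{j-1}<r\le2^j\}$. The Besov space $B_E$ and its dual, cf.\ \cite{AH,Sk1}, have the norms
\[
\|\phi\|_{B_E}=\sum_{j\ge0}k_E(2^j)^{1/2}\|F_j\phi\|,\qquad
\|u\|_{B_E^*}=\sup_{j\ge0}k_E(2^j)^{-1/2}\|F_ju\|.
\]
We put $B=B_0$, and for operators
\[
\|X\|_*=\|X\|_{B\to B^*},\qquad\|X\|_{(\gamma)}=\|k^{-1/2-\gamma}Xk^{-1/2-\gamma}\| .
\]
For $\gamma>0$ we have $c\|X\|_{(\gamma)}\le\|X\|_*\le\|X\|_{B_E\to B_E^*}$. The cones are replaced by the rectangle
\[
\Gamma=\{\lambda+i\eta:\ |\lambda|\le1,\ 0<\eta\le1\}.
\]
Finally let
\begin{equation}\label{eq:DE}
D(z)=\lambda_-^\nu/\eta,\qquad\cE(z)=D(z)\,e^{-c_*/D(z)},
\end{equation}
with $\cE(z)=0$ for $\lambda\ge0$. The constant $c_*>0$ depends only on $V$ and is fixed in Subsection \ref{sub:master}.

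\begin{thm}[Limiting absorption principle]\label{thm:lap}\
\begin{enumerate}[\normalfont(i)]
\item For all $z\in\Gamma$,
\begin{equation}\label{eq:besov}
\|R(z)\|_{B_{|z|}\to B_{|z|}^*}\le C\big(1+D(z)\big).
\end{equation}
\item Let $0<\gamma<1$ and $\gamma\le\beta$. For all $z_1,z_2\in\Gamma$,
\begin{equation}\label{eq:holder}
\|R(z_1)-R(z_2)\|_{(\gamma)}\le C\big(|z_1-z_2|^\gamma+\cE(z_1)+\cE(z_2)\big).
\end{equation}
\end{enumerate}
In particular $R(z)$ has a limit $R_0^+=R(0+i0)$, in each norm $\|\cdot\|_{(\gamma)}$ with $\gamma>0$, as $z\to0$ and $D(z)\to0$.
\end{thm}

There is a corresponding result for powers of the resolvent.

\begin{thm}[Iterated resolvents]\label{thm:iter}
Let $0<\gamma\le\beta$.
\begin{enumerate}[\normalfont(i)]
\item For every integer $m>\gamma$ and all $z\in\Gamma$,
\begin{equation}\label{eq:master}
\|R(z)^{m+1}\|_{(\gamma)}\le C\eta^{-m}\big(\eta^\gamma+\cE(z)\big).
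\end{equation}
\item Suppose $\gamma=n+\alpha$ with an integer $n\ge0$ and $0<\alpha<1$. Then the limits $R_j^+=\lim_{\eta\to0^+}R(i\eta)^{j+1}$, $0\le j\le n$, exist in $\|\cdot\|_{(\gamma)}$, and for all $z\in\Gamma$
\begin{equation}\label{eq:expansion}
\Big\|R(z)-\sum_{j=0}^nz^jR_j^+\Big\|_{(\gamma)}\le C\big(|z|^\gamma+\cE(z)\big).
\end{equation}
\item For such $\gamma$, the function $R(z)^{n+1}$ is uniformly H\"older continuous in $\|\cdot\|_{(\gamma)}$, with exponent $\alpha$, on every subset of $\Gamma$ on which $\eta^{-\gamma}\cE(z)$ is bounded. This applies to all cones $\Gamma_\theta$, and for $M\ge\nu\gamma/c_*$ to
\[
\Omega_M=\{z\in\Gamma:\ \lambda\ge0\ \text{ or }\ \eta\ge M|\lambda|^\nu\log(e/|\lambda|)\}.
\]
\end{enumerate}
\end{thm}

\begin{remarks}
\begin{enumerate}[\normalfont1)]
\item In a cone $D$ is bounded and $\cE=O(\eta^\infty)$. Hence these theorems contain \cite[Theorems 1.1 and 1.2]{FS} and the Besov space bound of \cite{Sk1}. They give more even in cones, since for $0<\gamma<1$ the H\"older exponent in \cite{FS} must be strictly less than $\gamma$, and $\gamma<\beta$ is required there.
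\item If $V_2$ has compact support, the complete expansion $R(z)\sim\sum_jz^jR_j^+$ holds along any approach to zero for which $D(z)\log|z|\to0$.
\item The proof of \eqref{eq:besov} uses only two radial derivatives of $V_1$, so this bound also holds for the potentials of \cite{IT}. The continuity statements use higher radial derivatives. They do not include the $C^2$ continuity result of \cite{IT}.
\end{enumerate}
\end{remarks}

The next theorem shows that the exponents above cannot be improved.

\begin{thm}[Optimality]\label{thm:opt}
There is a compactly supported $\phi\in L^2$ such that the following hold.
\begin{enumerate}[\normalfont(i)]
\item If $z\in\Gamma$ and $\lambda$ is a negative eigenvalue of $H$, then $\|R(z)\|_*\ge cD(z)$.
\item For each $\gamma>0$ and all $0<\eta\le1$,
\[
\|k^{-1/2-\gamma}(R(i\eta)-R_0^+)\phi\|\ge c\eta^\gamma .
\]
\item For each integer $m$ with $1\le m<1+\beta$,
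\[
\lim_{\eta\to0^+}\|k^{1/2-m}R(i\eta)^m\phi\|=\infty .
\]
\item If $V$ is radial (even, when $d=1$), then for $0<\eta\le E\le1/2$
\begin{equation}\label{eq:lower}
\max_{-2E\le\lambda\le-E}\big|\langle\phi,(R(\lambda+i\eta)-R_0^+)\phi\rangle\big|\ge c\exp(-C\eta E^{-\nu}).
\end{equation}
\end{enumerate}
\end{thm}

\begin{remarks}
\begin{enumerate}[\normalfont1)]
\item Part (iii) confirms the expectation of \cite[Remarks 1.3]{FS} that the weights for $R(z)^m$ are optimal in all dimensions and without radial symmetry.
\item Let $V$ be radial. Taking $\eta=M(2E)^\nu$ in \eqref{eq:lower} shows that $R(z)$ has no limit at zero, not even a weak one, in the region $\eta\ge M\lambda_-^\nu$, however large $M$ is. Taking $\eta=M(2E)^\nu\log(e/E)$ shows that H\"older continuity with a given exponent fails in $\Omega_M$ for small $M$. So the logarithm in $\Omega_M$ is needed. We do not claim (iv) for every nonradial potential.
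\end{enumerate}
\end{remarks}

As an application, the averaged discrete spectrum joins the continuous spectrum without a jump. In atomic physics this is known as the continuity of oscillator strengths across the ionization threshold \cite{FC}. Let $E'(+0)=\pi^{-1}\Im R_0^+$.

\begin{cor}\label{cor:density}
Let $I_l\subset(-\infty,0)$ be intervals whose endpoints tend to zero, and suppose $\dist(0,I_l)^\nu/|I_l|\to0$. Then for every $\gamma>0$
\[
\big\||I_l|^{-1}1_{I_l}(H)-E'(+0)\big\|_{(\gamma)}\to0 .
\]
\end{cor}

We use the following notation. The norm $\|\cdot\|$ is that of $L^2$, and inner products are linear in the second entry. Positive constants $c,C$ may depend on $V$ and on fixed exponents, but not on spectral parameters or radii. We write $a\asymp b$ for $cb\le a\le Cb$. The indicator of $\{r\le\rho\}$ is $1_\rho$. We fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and set $\chi_\rho=\chi(r/\rho)$. With $\tau=\log r$ we have $\partial_\tau=x\cdot\nabla$. The generator of dilations is $A=-i(\partial_\tau+d/2)$, and $U_t=e^{itA}$ acts by $U_tu(x)=e^{td/2}u(e^tx)$.

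Section \ref{sec:prelim} recalls the one result of \cite{FS} that we use, and collects some elementary bounds. In Section \ref{sec:besov} we replace $H-\lambda$ by a comparison operator from which particles escape even when $\lambda<0$, and prove a uniform Besov space bound for it. Section \ref{sec:iter} treats powers of its resolvent. In Section \ref{sec:proofs} we return to $H$ and prove the results stated above. An eigenvalue count is deferred to Appendix \ref{app}.

\section{Absence of eigenvalues and elementary bounds}\label{sec:prelim}

Since $\partial_r(r^2V_1)=-rW$, conditions (1) and (2) imply $V_1\le-c\jx^{-\mu}$. We need the following form of \cite[Theorem 2.4 and Remarks 2.5]{FS}.

\begin{thm}[Fournais--Skibsted]\label{thm:FS}
For each $\lambda\in[0,1]$ there is $\rho_\lambda$ with the following property. Let $\rho\ge\rho_\lambda$ and $u\in H^2_{\rm loc}$, with $f_\lambda u\in L^2$, $\nabla u\in L^2$ and $(H-\lambda)u=0$ for $r>\rho$. Then $u=0$ for $r>\rho$.
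\end{thm}

Here we apply the cited result to $(V_1-\lambda)+V_2$. Its hypotheses \cite[Assumption 2.3]{FS} are that, for large $r$, both parts are bounded, the first is negative, and
\[
\partial_r\big(r^{s+1}(V_1-\lambda)\big)\le-r^sh^2,\qquad r^{-1}+r|V_2|=o(h),\qquad h'\le Ch^2
\]
for some $s\in[0,1)$ and some positive $h(r)$. The derivative on the left equals $-r^s(W+(1-s)V_1+(1+s)\lambda)$. So the hypotheses hold with $s$ close to $1$ and $h=\epsilon r^{-\mu/2}$, $\epsilon$ small.

Let $\cA_\rho=\{\rho/2<r<4\rho\}$.

\begin{lemma}\label{lem:ell}
Suppose $u\in H^2_{\rm loc}$ and $(-\Delta+b)u=g$.
\begin{enumerate}[\normalfont(i)]
\item If $\sigma>0$, $\rho^{-1}\le C_0\sigma$ and $|b|\le C_0\sigma^2$ on $\cA_\rho$, then
\begin{align*}
\|\nabla u\|_{L^2(\rho<r<2\rho)}&\le C\big(\sigma\|u\|_{L^2(\cA_\rho)}+\sigma^{-1}\|g\|_{L^2(\cA_\rho)}\big),\\
\|[\Delta,\chi_\rho]u\|&\le C\big(\sigma\rho^{-1}\|u\|_{L^2(\cA_\rho)}+\|g\|_{L^2(\cA_\rho)}\big).
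\end{align*}
\item If $|b|\le|V_2|+C_0$ and $\rho\ge2r_0$, then $\|\chi_\rho u\|_{H^2}\le C_\rho(\|1_{4\rho}u\|+\|1_{4\rho}g\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pair the equation with $\xi^2u$, where $\xi=\chi_{2\rho}-\chi_{\rho/2}$. This gives the first bound in (i), and the second follows from it. For (ii), use $\Delta(\chi_\rho u)=b\chi_\rho u-\chi_\rho g+[\Delta,\chi_\rho]u$, part (i), and the fact that $V_2$ has relative bound zero by (3).
\end{proof}

If $X$ is self-adjoint and $G=(X-i\eta)^{-1}$, then
\begin{equation}\label{eq:flux}
\eta\|G\phi\|^2=\eta\|G^*\phi\|^2=\Im\langle\phi,G\phi\rangle\le\|\phi\|_{B_E}\|G\phi\|_{B_E^*}.
\end{equation}
Applying this to the two outer factors of $G^{m+1}$ gives
\begin{equation}\label{eq:trivial}
\|G^{m+1}\|_*\le\eta^{-m}\|G\|_* .
\end{equation}
Put $K_j=k(2^j)$. The definitions and condition (4) give, for $\rho\ge1$ and $\gamma>0$,
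\begin{gather}
\|1_\rho u\|_B\le Ck(\rho)\|u\|_{B^*},\qquad
\|(1-1_\rho)\phi\|_B\le Ck(\rho)^{-\gamma}\|k^{1/2+\gamma}\phi\|,\label{eq:cut}\\
\|F_jV_2u\|_{B_E}\le CK_j^{-\beta}\|F_ju\|_{B_E^*}\qquad(2^{j-1}\ge r_0).\label{eq:V2}
\end{gather}

\section{Besov space bounds for the comparison operators}\label{sec:besov}

For $\lambda\in[-1,1]$ define
\[
\ell_\lambda(x)=\begin{cases}\lambda,&\lambda\ge0,\\ \lambda\,\chi(|\lambda|\jx^\mu/\epsilon_0),&\lambda<0,\end{cases}
\qquad q=\ell_\lambda-V_1,\qquad P=P_\lambda=-\Delta-q .
\]
In this section and the next we write
\[
E=\lambda_+,\qquad f=f_E,\qquad w=\jx f,\qquad w_j=w(2^j).
\]
These are the weights of \cite{FS}. The function $w\ge1$ increases with $r$, and uniformly in $\lambda$
\begin{equation}\label{eq:w}
|\partial^\alpha w|\le C_\alpha w\jx^{-|\alpha|},\qquad\partial_\tau w\ge\tfrac12(1-\tfrac\mu2)w\quad\text{for }r\ge1 .
\end{equation}

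For $\lambda<0$ we have $|\partial_\tau^j\ell_\lambda|\le C_j\epsilon_0\jx^{-\mu}$, with $C_j$ independent of $\lambda$ and $\epsilon_0$. We fix $\epsilon_0>0$ so small that for all $\lambda\in[-1,1]$
\[
|\partial_\tau^jq|\le C_jf^2,\qquad2q+\partial_\tau q\ge cf^2 .
\]
The iterated commutators $P'=i[P,A]$, $P''=i[P',A],\dots$ are the forms on $H^1$ given by
\[
P^{(j)}=\partial_t^j(U_t^*PU_t)|_{t=0}=-2^j\Delta-(-\partial_\tau)^jq .
\]
Let $\|v\|_f^2=\|\nabla v\|^2+\|fv\|^2$. Since $P'-2P=2q+\partial_\tau q$, there is a constant $\vartheta\in(0,2)$, close to $2$, such that
\begin{equation}\label{eq:mourre}
|\langle v,P^{(j)}v'\rangle|\le C_j\|v\|_f\|v'\|_f\quad(j\ge0),\qquad
\langle v,(P'-\vartheta P)v\rangle\ge c\|v\|_f^2 .
\end{equation}

The following estimate comes from commuting $P$ with $\arctan(A/s)$. Bounded functions of the conjugate operator were used to prove limiting absorption principles in \cite{GJ,Ge}. We keep track of the scale $s$, because this will give decay of solutions that carry no flux.

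\begin{prop}\label{prop:refined}
Let $|\lambda|\le1$, $\eta>0$, $\phi\in B_E$ and $u=(P-i\eta)^{-1}\phi$. For all $\rho\ge1$,
\begin{equation}\label{eq:refined}
\|1_\rho fu\|\le C\big(w(\rho)\eta\big)^{1/2}\|u\|+C\sum_j\min\{w(\rho),w_j\}^{1/2}\|F_j\phi\|_{B_E}.
\end{equation}
Moreover
\begin{equation}\label{eq:besovP}
\|u\|_{B_E^*}\le C\|\phi\|_{B_E}.
\end{equation}
\end{prop}

\begin{proof}
For $s\ge2$ let $J_\pm=J_\pm(s)=(A\pm is)^{-1}=\mp i\int_0^\infty e^{-st}U_{\pm t}\,dt$. These operators are bounded on $H^{1}$ and $H^{-1}$. From $\|U_tv\|_f\le e^{|t|}\|v\|_f$ we get $\|J_\pm v\|_f\le2s^{-1}\|v\|_f$. We also have
\begin{equation}\label{eq:J}
J_--J_+=2isJ_+J_-,\qquad[P^{(j)},J_\pm]=iJ_\pm P^{(j+1)}J_\pm ,
\end{equation}
and pointwise
\begin{equation}\label{eq:Apoint}
f|Av|\le Cw\,(|\nabla v|+f|v|).
\end{equation}
Put $v_s=J_-(s)u$ and
\[
N(s)=\sup_{\sigma\ge s}\sigma^{1/2}\|v_\sigma\|_f,\qquad
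\Sigma(s)=\sum_j\min\{1,w_j/s\}^{1/2}\|F_j\phi\|_{B_E}.
\]
Both are finite and nonincreasing. By the first identity in \eqref{eq:J},
\begin{equation}\label{eq:Jprod}
\|J_+(\sigma)^aJ_-(\sigma)^bu\|_f\le C\sigma^{1/2-a-b}N(s)\qquad(\sigma\ge s,\ 1\le a+b\le2).
\end{equation}

Consider $I(s)=s\langle v_s,P'v_s\rangle=\langle u,sJ_+P'J_-u\rangle$, which tends to zero as $s\to\infty$. Using $\partial_sJ_\pm=\mp iJ_\pm^2$, and then \eqref{eq:J} to move one factor across $P'$, we find
\begin{align*}
\partial_s(sJ_+P'J_-)&=J_+P'J_--isJ_+^2P'J_-+isJ_+P'J_-^2\\
&=\tfrac12\big(J_+P'J_++J_-P'J_-\big)-s\big(J_+^2P''J_+J_-+J_+J_-P''J_-^2\big).
\end{align*}
The first term on the last line is $-i[P,Y]$, where $Y=Y(s)=\frac12(J_++J_-)=AJ_+J_-$. Its expectation in $u$ is
\[
2\Im\langle Pu,Yu\rangle=2\Im\langle\phi,Yu\rangle-2\eta\langle u,Yu\rangle .
\]
The expectation of the second term is $O(s^{-2}N(s)^2)$, by \eqref{eq:mourre} and \eqref{eq:Jprod}. The spectral theorem gives $\int_s^\infty|\langle u,Y(\sigma)u\rangle|\,d\sigma\le\frac\pi2\|u\|^2$. By \eqref{eq:Apoint} and \eqref{eq:Jprod},
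\[
\|F_jfY(\sigma)u\|\le C\min\{\sigma^{-1/2},w_j\sigma^{-3/2}\}N(s)\qquad(\sigma\ge s).
\]
The integral of this minimum over $\sigma\ge s$ is at most $4w_j^{1/2}\min\{1,w_j/s\}^{1/2}$. Since $\|f^{-1}F_j\phi\|\le w_j^{-1/2}\|F_j\phi\|_{B_E}$, integration of $I'$ over $[s,\infty)$ yields
\begin{equation}\label{eq:I}
|I(s)|\le C\big(\eta\|u\|^2+\Sigma(s)N(s)+s^{-1}N(s)^2\big).
\end{equation}

Next, $(P-i\eta)v_s=J_-(\phi+iP'v_s)$ by \eqref{eq:J}. We pair this with $v_s$ and take real parts. As $s^{-1/2}\|f^{-1}\phi\|\le\Sigma(s)$, we obtain
\[
s|\langle v_s,Pv_s\rangle|\le Cs\|J_+v_s\|_f\big(\|f^{-1}\phi\|+\|v_s\|_f\big)\le C\big(\Sigma(s)N(s)+s^{-1}N(s)^2\big).
\]
By \eqref{eq:mourre}, $s\|v_s\|_f^2$ is therefore bounded by a multiple of the right side of \eqref{eq:I}. That side is nonincreasing in $s$, so $N(s)^2$ obeys the same bound. Hence there is a constant $s_0\ge2$ such that
\[
N(s)\le C\big(\eta^{1/2}\|u\|+\Sigma(s)\big)\qquad(s\ge s_0).
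\]
Take $s=s_0w(\rho)$. From $u=(A-is)v_s$ and \eqref{eq:Apoint} we get $\|1_\rho fu\|\le Cs\|v_s\|_f\le Cs^{1/2}N(s)$, which proves \eqref{eq:refined}.

For $\rho=2^j$, \eqref{eq:refined} and $k_E=w/f^2$ give $\|u\|_{B_E^*}\le C(\eta^{1/2}\|u\|+\|\phi\|_{B_E})$. Together with \eqref{eq:flux} this proves \eqref{eq:besovP}.
\end{proof}

We now add $V_2$ by a compactness argument of the classical kind, cf.\ \cite{IS}. We also need the truncations $V_{2,n}=1_{2^n}V_2$, with the convention $V_{2,\infty}=V_2$.

\begin{lemma}\label{lem:zeroflux}
Let $\lambda_l\in[-1,1]$ converge to $\lambda\ge0$, and put $E_l=(\lambda_l)_+$. Let $\eta_l\in(0,1]$ and $n_l\to\infty$, where $n_l=\infty$ is allowed. Let $\phi\in L^2$ vanish for $r>\rho_1$, where $\rho_1\ge\rho_\lambda$. Suppose that $u_l\in H^2$ satisfy
\[
\sup_l\|u_l\|_{B_{E_l}^*}<\infty,\qquad\eta_l\|u_l\|^2\to0,\qquad
\|(P_{\lambda_l}+V_{2,n_l}-i\eta_l)u_l-\phi\|_{B_{E_l}}\to0 .
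\]
Then a subsequence converges weakly in $H^2_{\rm loc}$ to a solution of $(H-\lambda)u=\phi$ that vanishes for $r>\rho_1$. If $u=0$, then $\|u_l\|_{B_{E_l}^*}\to0$ along this subsequence.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ell}(ii) we may assume $u_l\to u$ weakly in $H^2_{\rm loc}$. Then $u\in B_\lambda^*$, and $V_{2,n_l}u_l\to V_2u$ in $L^2_{\rm loc}$ by (3). Since $\ell_{\lambda_l}\to\lambda$ uniformly and $\eta_lu_l\to0$ in $L^2$, we have $(H-\lambda)u=\phi$.

Apply \eqref{eq:refined} to $u_l$, with $V_{2,n_l}u_l$ moved to the right side of the equation, and let $l\to\infty$ with $\rho$ fixed. By \eqref{eq:V2} we may use dominated convergence in the sum. Let $f,w$ refer to the limit $\lambda$, and put $y(\rho)=\|1_\rho fu\|$. Using \eqref{eq:V2} again, and $\|F_ju\|_{B_\lambda^*}\le w_j^{-1/2}y(2^j)$, we obtain for all large $J$
\[
y(\rho)\le C_J+C\sum_{j\ge J}K_j^{-\beta}\min\{1,w(\rho)/w_j\}^{1/2}\,y(2^j).
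\]
Here $C_J$ is independent of $\rho$, and $C$ is independent of $\rho$ and $J$. Fix $J$ such that $C\sum_{j\ge J}K_j^{-\beta}\le1/2$. Because $u\in B_\lambda^*$, the number
\[
y_t=\sup_{\rho\ge1}\,y(\rho)\max\{1,w(\rho)/t\}^{-1/2}
\]
is finite for each $t\ge1$. The inequality $\min\{1,a/b\}\max\{1,b/t\}\le\max\{1,a/t\}$ gives $y_t\le C_J+y_t/2$. Letting $t\to\infty$ we conclude that $fu\in L^2$. Lemma \ref{lem:ell}(i) with $\sigma=f(\rho)$, summed over dyadic $\rho$, gives $\nabla u\in L^2$. By Theorem \ref{thm:FS}, $u$ vanishes for $r>\rho_1$.

If $u=0$, then $\phi=0$, and $\|V_{2,n_l}u_l\|_{B_{E_l}}\to0$ by dominated convergence. The last assertion now follows from \eqref{eq:besovP}.
\end{proof}

Define
\[
G_n=(P_\lambda+V_{2,n}-i\eta)^{-1},\qquad G=G_\infty .
\]
Thus $G=R(z)$ when $\lambda\ge0$.

\begin{cor}\label{cor:besov}
There are $\lambda_0\in(0,1]$ and an integer $n_0$ with $2^{n_0}\ge2r_0$ such that
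\begin{equation}\label{eq:besovG}
\|G_n\|_*\le\|G_n\|_{B_E\to B_E^*}\le C
\end{equation}
for $-\lambda_0\le\lambda\le1$, $0<\eta\le1$ and $n_0\le n\le\infty$.
\end{cor}

\begin{proof}
Otherwise there are $\lambda_l\in[-1/l,1]$, $n_l\ge l$, $\eta_l\in(0,1]$ and $u_l\in H^2$ such that $\|u_l\|_{B_{E_l}^*}=1$ and $\|(P_{\lambda_l}+V_{2,n_l}-i\eta_l)u_l\|_{B_{E_l}}\to0$. We may assume that $\lambda_l$ converges. By \eqref{eq:flux}, $\eta_l\|u_l\|^2\to0$, so Lemma \ref{lem:zeroflux} applies with $\phi=0$. The limit $u$ has compact support and is therefore zero, by (5). The last assertion of the lemma contradicts the normalization.
\end{proof}

\section{Iterated resolvents for the comparison operators}\label{sec:iter}

\subsection{Statement of results}

In this section $-\lambda_0\le\lambda\le1$ and $0<\eta\le1$. A classical particle leaves the ball of radius $\rho$ in time $O(k(\rho))$. Accordingly, each additional factor of the resolvent should cost a factor $k(\rho)$ on that ball.

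\begin{prop}\label{prop:local}
Let $m\ge0$ be an integer and $N_0>0$. For $n_0\le n<\infty$, $\rho\ge2^n$ and $\eta\ge\rho^{-N_0}$,
\begin{equation}\label{eq:local}
\|1_\rho G_n^{m+1}1_\rho\|_*\le Ck(\rho)^m .
\end{equation}
\end{prop}

Summing over scales will give the following.

\begin{prop}\label{prop:G}
If $0<\gamma\le\beta$ and $m>\gamma$ is an integer, then $\|G^{m+1}\|_{(\gamma)}\le C\eta^{\gamma-m}$.
\end{prop}

The mechanism, as in \cite{Je,FS}, is that an outgoing and an incoming wave are almost orthogonal far from their sources. We shall need to localize only in the spectrum of $A$. This is why no angular regularity is required.

\subsection{Propagation estimate}

For $\rho\ge1$ and $\kappa>0$ let
\[
S=(1-\chi_{4\rho})w,\qquad Q=e^{-i\kappa S}Pe^{i\kappa S}.
\]
Using $A$ for $Q$ amounts to using $A-\kappa\partial_\tau S$ for $P$. This is a variant of the propagation observable of \cite[Subsection 4.4]{FS}. The proof below follows the method of \cite{Mo,JMP}. It is short because we can afford to lose powers of $\eta$.

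\begin{lemma}\label{lem:prop}
There is $\kappa>0$ such that for every $N$, uniformly in $\rho\ge1$, $t\in\R$ and $a\ge1$,
\[
\|1(A\le t-a)\,(Q-i\eta)^{-1}\,1(A\ge t)\|\le C_N\eta^{-2}a^{-N}.
\]
\end{lemma}

\begin{proof}
With $p=-i\nabla$ we have $Q-P=\kappa(p\cdot\nabla S+\nabla S\cdot p)+\kappa^2|\nabla S|^2$, and $|\partial_\tau^j\nabla S|\le C_jf$ by \eqref{eq:w}. So for a small fixed $\kappa$, the bounds \eqref{eq:mourre} hold with $Q$ in place of $P$. For an integer $N\ge1$ put
\[
Q_\epsilon=\sum_{j=0}^N\frac{(-i\epsilon)^j}{j!}Q^{(j)} .
\]
If $\epsilon_N>0$ is small and $0\le\epsilon\le\epsilon_N$, then
\begin{align*}
-\Im\big((1+i\vartheta\epsilon)\langle v,(Q_\epsilon-i\eta)v\rangle\big)
&=\eta\|v\|^2+\epsilon\langle v,(Q'-\vartheta Q)v\rangle+O(\epsilon^2)\|v\|_f^2\ge\eta\|v\|^2,\\
\Re\langle v,(Q_\epsilon-i\eta)v\rangle&\ge\tfrac12\|\nabla v\|^2-C\|v\|^2 .
\end{align*}
By the Lax--Milgram lemma, $T_\epsilon=(Q_\epsilon-i\eta)^{-1}:H^{-1}\to H^1$ exists and has norm at most $C/\eta$.

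The map $(\epsilon,s)\mapsto U_s^*Q_\epsilon U_s$ is smooth with values in the bounded operators $H^1\to H^{-1}$. Hence $T_\epsilon$ preserves the domain of $A$, and $[T_\epsilon,A]=-T_\epsilon[Q_\epsilon,A]T_\epsilon$. Since
\[
\partial_\epsilon Q_\epsilon=[Q_\epsilon,A]+i\frac{(-i\epsilon)^N}{N!}Q^{(N+1)},
\]
we get $\partial_\epsilon T_\epsilon=[T_\epsilon,A]+O(\epsilon^N\eta^{-2})$. Therefore
\[
X(\epsilon)=1(A\le t-a)e^{\epsilon(A-t)}\,T_\epsilon\,e^{-\epsilon(A-t)}1(A\ge t)
\]
satisfies $\|X'(\epsilon)\|\le C\eta^{-2}\epsilon^Ne^{-\epsilon a}$ for $\epsilon>0$, and $\|X(\epsilon_N)\|\le C\eta^{-1}e^{-\epsilon_Na}$. It is strongly continuous at $\epsilon=0$. Integration over $[0,\epsilon_N]$ proves the lemma.
\end{proof}

\subsection{An elliptic estimate}

In this subsection and in Lemma \ref{lem:orth} we assume
\begin{equation}\label{eq:range}
n_0\le n<\infty,\qquad\rho\ge2^n,\qquad\rho^{-N_0}\le\eta\le k(\rho)^{-1}.
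\end{equation}
Let $h=1/w(\rho)$, so that $c\rho^{-1}\le h\le\rho^{\mu/2-1}$. Let $\phi=1_\rho\phi$ with $\|\phi\|\le1$, and set $u_j=G_n^j\phi$. We call a quantity \emph{negligible} if its norm is $O(h^N)$ for every $N$, uniformly in $\phi$, $\lambda$ and the parameters in \eqref{eq:range}. For $j\ge1$ we have $\|u_j\|_{H^2}\le C_j\eta^{-j}$, which is bounded by a power of $h^{-1}$. Put $\Pi_a=1(|hA|\ge a)$.

\begin{lemma}\label{lem:freq}
There is a constant $b\ge1$ such that $\Pi_{2b}[\Delta,\chi_{2\rho}]u_j$ is negligible for each $j\ge1$.
\end{lemma}

\begin{proof}
Away from the origin, $r(-\Delta)r=A^2+\Lambda$, where $\Lambda=-\Delta_{S^{d-1}}+(d-2)^2/4$ is nonnegative and commutes with $A$. Let
\[
Z=h^2r^2(q+i\eta)(\chi_{8\rho}-\chi_{\rho/2}).
\]
As $\eta\le k(\rho)^{-1}\le f(\rho)^2$, all $\partial_\tau^lZ$ are uniformly bounded. Fix $b\ge1$ with $|Z|\le b^2/2$. On $\rho<r<8\rho$ the functions $y_j=u_j/r$ satisfy $y_0=0$ and
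\[
(h^2A^2+h^2\Lambda-Z)y_j=h^2r^2y_{j-1}.
\]
By a cutoff we mean a function $\xi=\xi_0(r/\rho)$ with a fixed $\xi_0\in C_0^\infty((1,8))$. Writing a dot for $\partial_\tau$, we have $[A^2,\xi]=-2iA\dot\xi+\ddot\xi$. We claim that for every $j$ and every real $N$
\begin{equation}\label{eq:claim}
\|\Pi_a\,hA\,\xi y_j\|=O(h^N)\quad\text{for each $a>b$ and each cutoff $\xi$.}
\end{equation}
Note that \eqref{eq:claim} implies the same bound for $\Pi_a\xi y_j$.

The claim is trivial for $j=0$. Assume it for $j-1$ and all $N$. For $j$ it holds with some negative $N$, and we show that $N$ can be increased by one. Take $b<a''<a'<a$ and a smooth function $\Theta_0$ with $\Theta_0(t)=0$ for $|t|\le a'$ and $\Theta_0(t)=1$ for $|t|\ge a$. With $\Theta=\Theta_0(hA)$ and $Y=\Theta\xi y_j$ we have
\[
(h^2A^2+h^2\Lambda-Z)Y=\Theta\big(h^2r^2\xi y_{j-1}-2ih\,hA\dot\xi y_j+h^2\ddot\xi y_j\big)+[\Theta,Z]\xi y_j .
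\]
All iterated commutators of $Z$ with $A$ are uniformly bounded. The standard commutator expansion \cite[Appendix C]{DG} therefore shows that $[\Theta,Z]=O(h)$, and that $[\Theta,Z](1-\Pi_{a''})=\Theta Z(1-\Pi_{a''})$ is negligible. Hence the right side is $O(h^{N+1})$. Since $\|hAY\|\ge b\|Y\|$, the real part of the inner product of $Y$ with the left side is at least $\frac12\|hAY\|^2$. Thus $\|hAY\|=O(h^{N+1})$, and the claim follows.

Finally, $[\Delta,\chi_{2\rho}]u_j=-r^{-1}[A^2,\chi_{2\rho}]y_j$. As $r^{-1}A=(A-i)r^{-1}$, this equals $\rho^{-1}(A\xi_1y_j+\xi_2y_j)$ with two cutoffs $\xi_1,\xi_2$. So \eqref{eq:claim} proves the lemma.
\end{proof}

\subsection{Orthogonality of incoming and outgoing waves}

\begin{lemma}\label{lem:orth}
For each $m\ge1$ there is a constant $M\ge8$ such that $1_\rho G_n(1-\chi_{M\rho})G_n^m1_\rho$ is negligible.
\end{lemma}

\begin{proof}
Let $v_j=e^{-i\kappa S}(1-\chi_{2\rho})u_j$. Both $\phi$ and $V_{2,n}$ vanish for $r>\rho$, and $S=0$ for $r\le4\rho$. Hence $v_0=0$ and
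\[
(Q-i\eta)v_j=v_{j-1}+[\Delta,\chi_{2\rho}]u_j .
\]
By induction on $j$, Lemma \ref{lem:freq} and Lemma \ref{lem:prop} with $a=1/h$ show that
\begin{equation}\label{eq:out}
1(hA\le-2b-j)\,v_j\quad\text{is negligible.}
\end{equation}

Let $\psi=1_\rho\psi$ with $\|\psi\|\le1$, and define $v_1'$ as $v_1$, but with $\bar\psi$ in place of $\phi$. The potentials are real, so $\overline{G_n^*\psi}=G_n\bar\psi$. For $M\ge8$ it follows that
\begin{equation}\label{eq:pair}
\langle\psi,G_n(1-\chi_{M\rho})G_n^m\phi\rangle=\int(1-\chi_{M\rho})\,e^{2i\kappa w}\,v_1'\,v_m\,dx .
\end{equation}
Put $b_1=2b+m$. By \eqref{eq:out} we may, with a negligible error, replace $v_1'$ and $v_m$ by their images $\tilde v'$ and $\tilde v$ under $1(hA>-b_1)$.

The unitary map $v\mapsto e^{d\tau/2}v(e^\tau\omega)$ onto $L^2(\R\times S^{d-1})$ takes $A$ to $-i\partial_\tau$. Thus
\[
g(\tau)=e^{d\tau}\int_{S^{d-1}}(\tilde v'\tilde v)(e^\tau\omega)\,d\omega
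\]
satisfies $\|g\|_{L^1}\le\eta^{-m-1}$, and its Fourier transform $\hat g$ is supported in $[-2b_1/h,\infty)$. Write $1-\chi_{M\rho}=\sum_{l\ge0}\xi_l$, where $\xi_l=\chi_{2\rho_l}-\chi_{\rho_l}$ and $\rho_l=2^lM\rho$. The integral to be estimated becomes
\begin{equation}\label{eq:osc}
\frac1{2\pi}\sum_{l\ge0}\int_{-2b_1/h}^\infty\hat g(\sigma)\int\xi_l\,e^{i(2\kappa w+\sigma\tau)}\,d\tau\,d\sigma .
\end{equation}
By \eqref{eq:w} we can fix $M$ so large that $\kappa\partial_\tau w\ge4b_1/h$ for $r\ge M\rho$. On the support of $\xi_l$ the derivative of the phase then satisfies
\[
2\kappa\partial_\tau w+\sigma\ge\kappa\partial_\tau w+|\sigma|\ge c\big(w(\rho_l)+|\sigma|\big),
\]
and its higher derivatives are $O(w(\rho_l))$. Integration by parts shows that the inner integral in \eqref{eq:osc} is $O((w(\rho_l)+|\sigma|)^{-N})$ for every $N$. Since $w(\rho_l)\ge2^{cl}/h$, the sum is negligible.
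\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For $m=0$ this is \eqref{eq:besovG}. We proceed by induction. If $\eta\ge k(\rho)^{-1}$, the bound follows from \eqref{eq:trivial}. Otherwise Lemma \ref{lem:orth} applies, and with \eqref{eq:cut} it gives
\[
\|1_\rho G_n^{m+1}1_\rho\|_*\le\|G_n\chi_{M\rho}G_n^m1_\rho\|_*+C\le Ck(\rho)\|G_n\|_*\|1_{2M\rho}G_n^m1_{2M\rho}\|_*+C .
\]
The induction hypothesis at radius $2M\rho$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:G}]
Let $\|k^{1/2+\gamma}\phi\|\le1$ and $\|k^{1/2+\gamma}\psi\|\le1$. Put
\[
a_n=\langle1_{2^n}\psi,G_n^{m+1}1_{2^n}\phi\rangle,\qquad a_\infty=\langle\psi,G^{m+1}\phi\rangle .
\]
For $n_0\le n<n'\le\infty$ we have
\[
G_{n'}^{m+1}-G_n^{m+1}=-\sum_{j=0}^mG_{n'}^{j+1}(V_{2,n'}-V_{2,n})G_n^{m-j+1}.
\]
By \eqref{eq:V2}, the middle factor has norm at most $CK_n^{-\gamma}$ from $B^*$ to $B$. By \eqref{eq:cut}, the parts of $\phi$ and $\psi$ in $r>2^n$ have $B$-norm at most $CK_n^{-\gamma}$. Taking $n'=\infty$ and using \eqref{eq:trivial} and \eqref{eq:besovG}, we obtain
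\[
|a_\infty-a_n|\le C\eta^{-m}K_n^{-\gamma}.
\]

Let $n_1\le n_2$ be the least integers $\ge n_0$ with $K_{n_1}\ge\eta^{-(m-\gamma)/m}$ and $K_{n_2}\ge\eta^{-1}$, respectively. For $n\ge n_1$ we have $\eta\ge(2^n)^{-N_0}$, with $N_0$ depending only on $m,\gamma,\mu$. So \eqref{eq:local} is available for such $n$. Taking $n'=n+1$ above, all factors are cut off to $r\le2^{n+1}$, and we get
\[
|a_{n+1}-a_n|\le CK_n^{m-\gamma}\quad(n\ge n_1),\qquad|a_{n_1}|\le CK_{n_1}^m .
\]
Consequently
\[
|a_\infty|\le C\Big(K_{n_1}^m+\sum_{n<n_2}K_n^{m-\gamma}+\eta^{-m}K_{n_2}^{-\gamma}\Big)\le C\eta^{\gamma-m}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

For $z\in\Gamma$ we introduce the length and time scales
\[
L=\tfrac15(\epsilon_0/|z|)^{1/\mu},\qquad T=|z|^{-\nu}.
\]
Fix $\delta_0\in(0,\lambda_0]$ so small that $L\ge r_0$ when $|z|\le\delta_0$. For such $z$,
\begin{equation}\label{eq:scales}
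\begin{gathered}
\ell_\lambda=\lambda\ \text{ for }r\le4L,\qquad|V|\le C|z|\ \text{ for }r\ge L,\qquad L^{-1}\le C|z|^{1/2},\\
k(L)\asymp k_{|z|}(L)\asymp L|z|^{-1/2}\asymp T .
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{thm:lap}(i)}

If $\lambda\ge\eta$, then $|z|\asymp\lambda$ and $R(z)=G$, so \eqref{eq:besovG} applies. Suppose $\lambda<\eta$. Then $|z|^\nu/\eta\le C(1+D(z))$, and it suffices to prove the bound $C(1+(\eta T)^{-1})$. For $|z|>\delta_0$ this follows from $\|R(z)\|\le1/\eta$.

Let $|z|\le\delta_0$ and $u=R(z)\phi$. By \eqref{eq:scales},
\[
\chi_{2L}u=G\big(\chi_{2L}\phi-[\Delta,\chi_{2L}]u\big).
\]
Lemma \ref{lem:ell}(i) with $\sigma=|z|^{1/2}$ gives
\begin{equation}\label{eq:comm}
\|[\Delta,\chi_{2L}]u\|\le C\big(T^{-1}\|u\|+\|\phi\|_{L^2(L<r<8L)}\big).
\end{equation}
On functions supported in $r\le8L$, the norms of $B_E$ with $0\le E\le|z|$ are uniformly equivalent, and so are the dual norms. Thus \eqref{eq:besovG} and \eqref{eq:comm} bound $\chi_{2L}u$ in $B_{|z|}^*$. We also have $\|(1-\chi_{2L})u\|_{B_{|z|}^*}\le CT^{-1/2}\|u\|$. Altogether, using \eqref{eq:flux} in the second step,
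\[
\|u\|_{B_{|z|}^*}^2\le C\|\phi\|_{B_{|z|}}^2+CT^{-1}\|u\|^2\le C\|\phi\|_{B_{|z|}}^2+C(\eta T)^{-1}\|\phi\|_{B_{|z|}}\|u\|_{B_{|z|}^*}.
\]
This proves \eqref{eq:besov}.\qed

\subsection{Proof of Theorem \ref{thm:iter}(i)}\label{sub:master}

We compare $R(z)$ with $G$ by an exponential weight, in the manner of Combes and Thomas \cite{CT}.

\begin{lemma}\label{lem:compare}
There is $c_1>0$ with the following property. Let $\lambda<0$, $|z|\le\delta_0$ and $D(z)\le1$, and let $\phi,\psi\in L^2$ vanish for $r>L$. Then for each $m\ge0$
\[
\big|\langle\psi,(R(z)^{m+1}-G^{m+1})\phi\rangle\big|\le C_m\eta^{-m}(\eta T)^{-1}e^{-c_1\eta T}\|\psi\|_B\|\phi\|_B .
\]
\end{lemma}

\begin{proof}
Keep $z$ fixed and let $\tilde H=H+\lambda-\ell_\lambda$, so that $G=(\tilde H-z)^{-1}$. For $|\zeta-z|\le\eta/2$ put $u=R(\zeta)\phi$ and $v=(\tilde H-\bar\zeta)^{-1}\psi$. By the spectral theorem, \eqref{eq:flux}, \eqref{eq:besov} and \eqref{eq:besovG},
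\[
\|u\|\le2\|R(z)\phi\|\le C\eta^{-1/2}\|\phi\|_B,\qquad\|v\|\le2\|G^*\psi\|\le C\eta^{-1/2}\|\psi\|_B .
\]
Since $(\tilde H-\zeta)\chi_{2L}u=\phi-[\Delta,\chi_{2L}]u$, we have
\[
\Phi(\zeta):=\big\langle\psi,\big(R(\zeta)-(\tilde H-\zeta)^{-1}\big)\phi\big\rangle=-\langle v,[\Delta,\chi_{2L}]u\rangle .
\]
As in \eqref{eq:comm}, it follows that $|\Phi(\zeta)|\le CT^{-1}\|u\|\,\|(1-1_{2L})v\|$.

For $a>0$ let $g=\exp(a\min\{(r-L)_+,L\})-1$, $y=gv$ and $X=\|v\nabla g\|$. Since $g\psi=0$,
\[
0=\langle g^2v,(\tilde H-\bar\zeta)v\rangle=\|\nabla y\|^2-X^2+2i\Im\langle v\nabla g,\nabla y\rangle+\langle y,(V+\lambda-\ell_\lambda-\bar\zeta)y\rangle .
\]
By \eqref{eq:scales}, the real and imaginary parts give
\[
\|\nabla y\|\le X+C|z|^{1/2}\|y\|,\qquad\eta\|y\|^2\le4X\|\nabla y\| .
\]
As $\eta\le|z|$, we deduce $\|y\|\le C_1|z|^{1/2}\eta^{-1}X$, with $C_1$ independent of $a$. On the other hand $|\nabla g|\le a(g+1)$, so $X\le a(\|y\|+\|v\|)$. The choice $a=\eta/(2C_1|z|^{1/2})$ gives $\|y\|\le\|v\|$. Hence
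\[
\|(1-1_{2L})v\|\le2e^{-aL}\|v\|,\qquad aL=c_1\eta T,
\]
with a constant $c_1>0$. Thus $|\Phi(\zeta)|\le C(\eta T)^{-1}e^{-c_1\eta T}\|\psi\|_B\|\phi\|_B$ on the disc $|\zeta-z|\le\eta/2$. Cauchy's estimate for $\Phi^{(m)}(z)$ finishes the proof.
\end{proof}

We set $c_*=2^{-\nu}c_1$ in \eqref{eq:DE} and prove \eqref{eq:master}. For $\lambda\ge0$ it is Proposition \ref{prop:G}. If $D(z)\ge1$, then $1+D(z)\le C\cE(z)$, and it follows from \eqref{eq:besov} and \eqref{eq:trivial}. If $\lambda<0$ and $D(z)\le1$, then
\[
T^{-1}=|z|^\nu\le C\eta .
\]
For $|z|>\delta_0$ this bounds $\eta$ from below, and there is nothing to prove.

It remains to consider $z$ as in Lemma \ref{lem:compare}. Let $\|k^{1/2+\gamma}\phi\|\le1$ and $\|k^{1/2+\gamma}\psi\|\le1$. Replacing $\phi,\psi$ by $1_L\phi,1_L\psi$ changes $\langle\psi,R(z)^{m+1}\phi\rangle$ by at most $C\eta^{-m}T^{-\gamma}\le C\eta^{\gamma-m}$, by \eqref{eq:besov}, \eqref{eq:trivial} and \eqref{eq:cut}. Lemma \ref{lem:compare} and Proposition \ref{prop:G} now give
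\[
\|R(z)^{m+1}\|_{(\gamma)}\le C\eta^{-m}\big(\eta^\gamma+(\eta T)^{-1}e^{-c_1\eta T}\big).
\]
If $\eta\le|\lambda|$, then $(\eta T)^{-1}\le2^\nu D(z)$, and the last term in the bracket is at most $2^\nu\cE(z)$. If $\eta>|\lambda|$, then $\eta T\ge c\eta^{1-\nu}$, and that term is $O(\eta^\gamma)$.\qed

\subsection{Proofs of Theorem \ref{thm:lap}(ii) and Theorem \ref{thm:iter}(ii), (iii)}

We integrate \eqref{eq:master} by the classical argument of Hardy and Littlewood. Let $\gamma=n+\alpha$ with $0<\alpha<1$. With $m=n+1$, \eqref{eq:master} reads
\begin{equation}\label{eq:deriv}
\|R(\zeta)^{n+2}\|_{(\gamma)}\le C\big((\Im\zeta)^{\alpha-1}+(\Im\zeta)^{-n-1}\cE(\zeta)\big).
\end{equation}
This extends trivially to $|\Re\zeta|\le1$, $0<\Im\zeta\le4$. The function $\cE(\lambda+i\eta)$ is nonincreasing in both $\lambda$ and $\eta$, and
\[
\int_\eta^\infty\cE(\lambda+iy)\,\frac{dy}y=\int_0^{D(z)}e^{-c_*/t}\,dt\le\cE(z).
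\]
Given $z_l=\lambda_l+i\eta_l\in\Gamma$, $l=1,2$, let $Y=\max\{\eta_1,\eta_2\}+|z_1-z_2|$. Let $\mathcal C$ be the polygonal path through $z_1$, $\lambda_1+iY$, $\lambda_2+iY$, $z_2$. Its vertical sides have length at most $2|z_1-z_2|$, and its horizontal side has length at most $|z_1-z_2|\le Y$. Hence
\begin{equation}\label{eq:path}
\int_{\mathcal C}(\Im\zeta)^{\alpha-1}|d\zeta|\le C|z_1-z_2|^\alpha,\qquad
\int_{\mathcal C}\frac{\cE(\zeta)}{\Im\zeta}\,|d\zeta|\le2\big(\cE(z_1)+\cE(z_2)\big).
\end{equation}
For $n=0$, integration of $R'=R^2$ along $\mathcal C$ proves \eqref{eq:holder}.

If $\cE(\zeta)\le C(\Im\zeta)^\gamma$ at $z_1$ and $z_2$, then by monotonicity this holds on all of $\mathcal C$. The second term in \eqref{eq:deriv} is then dominated by the first, and integration of $(R^{n+1})'=(n+1)R^{n+2}$ gives the H\"older bound in Theorem \ref{thm:iter}(iii). In a cone we have $D(z)\le C\eta^{\nu-1}$, so $\cE=O(\eta^\gamma)$. In $\Omega_M$ with $c_*M\ge\nu\gamma$ we have $\cE(z)\le M^{-1}\lambda_-^{\nu\gamma}\le C\eta^\gamma$.

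On the imaginary axis $\cE=0$, so \eqref{eq:deriv} is integrable down to zero there. Thus the limits $R_j^+$, $j\le n$, exist. Taylor's formula along $\mathcal C$, with $z_1=0$ and $z_2=z$, gives
\[
R(z)-\sum_{j=0}^nz^jR_j^+=(n+1)\int_{\mathcal C}(z-\zeta)^nR(\zeta)^{n+2}\,d\zeta .
\]
On $\mathcal C$ we have $|z-\zeta|\le3|z|$. On its first side $\cE=0$, and on the other two sides $|z-\zeta|\le2\Im\zeta$. So \eqref{eq:deriv} and \eqref{eq:path} imply \eqref{eq:expansion}.\qed

\subsection{Proof of Theorem \ref{thm:opt}}

We first find a compactly supported $\phi\in L^2$, radial if $V$ is radial, such that
\begin{equation}\label{eq:positive}
\Im\langle\phi,R_0^+\phi\rangle>0 .
\end{equation}
The argument is a variant of \cite[Subsection 5.3]{FS}. Let $\mathcal O$ be a large open ball centred at the origin, and let $\mathcal X$ be the space of functions in $H^2(\R^d)$ that vanish outside $\mathcal O$. Suppose that \eqref{eq:positive} fails for all $\phi\in L^2(\mathcal O)$. Then $\eta\|R(i\eta)\phi\|^2\to0$ for these $\phi$, and Lemma \ref{lem:zeroflux} shows that $H:\mathcal X\to L^2(\mathcal O)$ is onto. However, $-\Delta:\mathcal X\to L^2(\mathcal O)$ is injective with closed range, and its range is orthogonal to the constants. So it is semi-Fredholm with negative, possibly infinite, index. The compact perturbation $V$ preserves the index \cite[Theorem IV.5.26]{Ka}, and this contradicts surjectivity. For radial $V$ the same argument applies within the radial functions.

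\medskip
\noindent\textbf{Proof of (i).}
Let $H\psi=\lambda\psi$ with $\|\psi\|=1$. Take $\rho=C_2|\lambda|^{-1/\mu}$, with $C_2$ so large that $|V|\le|\lambda|/2$ for $r\ge\rho$. Pairing the equation with $(1-\chi_\rho)^2\psi$ gives
\[
\tfrac12|\lambda|\,\|(1-\chi_\rho)\psi\|^2\le\|\psi\nabla\chi_\rho\|^2\le CC_2^{-2}|\lambda|^{2/\mu}.
\]
As $2/\mu>1$, we can fix $C_2$ so that $\psi_1=1_{2\rho}\psi$ satisfies $\langle\psi,\psi_1\rangle\ge1/2$. Then $\Im\langle\psi_1,R(z)\psi_1\rangle\ge1/(4\eta)$, whereas $\|\psi_1\|_B^2\le Ck(\rho)\le C|\lambda|^{-\nu}$. This proves (i).

\medskip
\noindent\textbf{Proof of (ii).}
By Lemma \ref{lem:ell}(ii), $u_1=R_0^+\phi$ lies in $H^2_{\rm loc}$ and solves $Hu_1=\phi$. For large $\rho$ we have $2i\Im\langle\phi,u_1\rangle=\langle u_1,[H,\chi_\rho]u_1\rangle$. Lemma \ref{lem:ell}(i) with $\sigma=f_0(\rho)$ and \eqref{eq:positive} therefore give
\begin{equation}\label{eq:mass}
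\|u_1\|_{L^2(\cA_\rho)}^2\ge ck(\rho).
\end{equation}
On the other hand $\|R(i\eta)\phi\|^2\le C/\eta$. Choose $\rho$ with $k(\rho)=C_3/\eta$, where $C_3$ is a large constant. Then $\|u_1-R(i\eta)\phi\|_{L^2(\cA_\rho)}\ge ck(\rho)^{1/2}$, and (ii) follows.

\medskip
\noindent\textbf{Proof of (iii).}
Let $u_0=\phi$ and $u_j=R_{j-1}^+\phi$ for $1\le j\le m$. By Theorem \ref{thm:iter}(ii), with $\gamma$ slightly larger than $m-1$, these limits exist and $k^{-m}u_j\in L^2$. For $j\ge1$ they lie in $H^2_{\rm loc}$ and satisfy $Hu_j=u_{j-1}$. If (iii) fails, then $k^{1/2-m}u_m\in L^2$ by Fatou's lemma. We show that this forces $k^{-1/2}u_1\in L^2$, contrary to \eqref{eq:mass}.

For $t\ge1$ put $\omega_j=k^{1/2-j}(1+k/t)^{-m}$ and $N_j=\|\omega_ju_j\|<\infty$. The constants below are independent of $t$. Let $1\le j<m$. Since $f_0^{-2}\le k$, Lemma \ref{lem:ell}, summed over dyadic shells, gives
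\[
\|f_0^{-1}\omega_j\nabla u_j\|\le C(N_j+N_{j-1}).
\]
The function $g=\chi_\rho\omega_j^2$ satisfies
\[
g\le\omega_{j-1}\omega_{j+1},\qquad|\nabla g|\le Cf_0^{-1}\omega_j\omega_{j+1},\qquad|\Delta g|\le C\omega_j\omega_{j+1}.
\]
We insert these bounds in
\[
\langle gu_j,u_j\rangle=\langle H(gu_j),u_{j+1}\rangle=\langle gu_{j-1}-[\Delta,g]u_j,u_{j+1}\rangle
\]
and let $\rho\to\infty$. The result is $N_j^2\le C(N_{j-1}+N_j)N_{j+1}$.

It follows by induction that $N_j\le N_0+CN_{j+1}$ for $0\le j<m$. Indeed, this bound for $j-1$ gives $N_j^2\le C(N_0+N_j)N_{j+1}$, so that either $N_j\le N_0$ or $N_j\le2CN_{j+1}$. Hence $N_1\le C(N_0+N_m)$. Letting $t\to\infty$ gives $k^{-1/2}u_1\in L^2$.

\medskip
\noindent\textbf{Proof of (iv).}
The function $g(z)=\langle\phi,R(z)\phi\rangle$ is meromorphic in $\C\setminus[0,\infty)$ and real on the negative axis. By Lemma \ref{lem:count} it has at most $CE^{1-\nu}$ poles in $I=[-2E,-E]$. Let $g_0=\langle\phi,R_0^+\phi\rangle$ and
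\[
\Theta=\frac{g-g_0}{g-\overline{g_0}},\qquad U=-\log|\Theta| .
\]
By \eqref{eq:positive}, $\Theta$ is holomorphic with $|\Theta|<1$ in the upper half-plane. It continues holomorphically across the negative axis, where $|\Theta|=1$. So $U$ is nonnegative and superharmonic in the upper half-plane, smooth near $I$, and zero on $I$. On $I$ the Cauchy--Riemann equations give $\partial_\lambda\arg\Theta=\partial_\eta U\ge0$, and $\Theta=1$ only at poles of $g$. Hence
\[
\int_I\partial_\eta U(\lambda)\,d\lambda\le CE^{1-\nu}.
\]

Put $a=\pi/E$, $\xi(\lambda)=1_I(\lambda)\sin(a(\lambda+2E))$ and $y(\eta)=\int\xi(\lambda)U(\lambda+i\eta)\,d\lambda$. The singularities of $U$ are logarithmic, so $y$ is continuous. As distributions, $\xi''\ge-a^2\xi$ and $\Delta U\le0$. Since $U\ge0$, mollifying $\xi$ shows that $y''\le a^2y$ as distributions on $\eta>0$. Moreover $y$ is smooth near $0$, and $y(0)=0$. Variation of constants gives
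\[
y(\eta)\le y'(0)\,a^{-1}\sinh(a\eta)\le C\eta E^{1-\nu}\qquad(0<\eta\le E).
\]
As $\int\xi=2E/\pi$, there is $\lambda\in I$ with $U(\lambda+i\eta)\le C\eta E^{-\nu}$. Since $|g-g_0|\ge e^{-U}\Im g_0$, this proves \eqref{eq:lower}.\qed

\subsection{Proof of Corollary \ref{cor:density}}

The operators in question are symmetric, so it suffices to consider expectations in a sequence $\phi_l$ with $\|k^{1/2+\gamma}\phi_l\|\le1$. Passing to a subsequence, we may assume $\langle\phi_l,E'(+0)\phi_l\rangle\to a$. Let $\lambda_l=\sup I_l$, and define measures on $\R$ by
\[
\sigma_l(J)=|I_l|^{-1}\langle\phi_l,1_{\lambda_l+|I_l|J}(H)\phi_l\rangle .
\]
For fixed $\zeta$ with $\Im\zeta>0$, the points $z_l=\lambda_l+|I_l|\zeta$ satisfy $z_l\to0$ and $D(z_l)\to0$. By Theorem \ref{thm:lap},
\[
\int\Im\frac1{t-\zeta}\,d\sigma_l(t)=\Im\langle\phi_l,R(z_l)\phi_l\rangle\to\pi a .
\]
In particular the measures $(1+t^2)^{-1}d\sigma_l$ have bounded mass. By uniqueness in the Herglotz representation, $\sigma_l$ converges vaguely to $a\,dt$. Hence the $\sigma_l$-measure of an interval with endpoints $-1$ and $0$ tends to $a$, which is the assertion.\qed

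\appendix

\section{Counting radial eigenvalues}\label{app}

\begin{lemma}\label{lem:count}
Let $V$ be radial and $0<E\le1$. The restriction of $H$ to radial functions has at most $CE^{1-\nu}$ eigenvalues in $(-\infty,-E]$.
\end{lemma}

\begin{proof}
On $r>r_0$ the substitution $y=r^{(d-1)/2}u$ turns $H$ into $-\partial_r^2+\tilde V$, where $\tilde V=V+(d-1)(d-3)/(4r^2)\ge-C_1r^{-\mu}$ for some $C_1\ge1$. Define $r_{j+1}=r_j+C_1^{-1/2}r_j^{\mu/2}$, and let $J$ be the first index with $C_1r_J^{-\mu}<E$. Since $r_{j+1}^{1-\mu/2}-r_j^{1-\mu/2}\ge c$, we have $J\le CE^{1/2-1/\mu}=CE^{1-\nu}$.

The radial $H^1$ functions that vanish at $r_0,\dots,r_J$ form a subspace of codimension $J+1$, on which the quadratic form of $H$ decouples. It is nonnegative on each interval $(r_j,r_{j+1})$, because the lowest Dirichlet eigenvalue of $-\partial_r^2$ there is $\pi^2C_1r_j^{-\mu}$. On $(r_J,\infty)$ it is bounded below by $-C_1r_J^{-\mu}>-E$. The Dirichlet problem in the ball $r<r_0$ has compact resolvent, and hence finitely many negative eigenvalues. The lemma follows from the min--max principle.
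\end{proof}

\end{document}
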